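\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
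\newcommand{\nin}{\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spann}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Orthogonal pairs of Euler elements. \\
A short uniform proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morinelli, Neeb and \'Olafsson classified the orthogonal pairs $(h,k)$ of
Euler elements in simple real Lie algebras. They used Kaneyuki's law of
inertia, followed by a case-by-case study of the stabilizer of~$h$.
We give a short proof that needs only general structure theory and treats
all simple Lie algebras at once. The main point is that each connected
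component of the stabilizer contains an element fixing all normal forms
of~$k$. The same description of the stabilizer yields their theorems on the
fundamental groups of Euler orbits and on twisted complements.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the Lie theory behind a geometric approach to
Algebraic Quantum Field Theory (AQFT), developed in \cite{MN21, MNO23, MN24}.
Its basic objects are the {\it Euler elements} of a finite-dimensional real
Lie algebra~$\g$: those $h$ for which $\ad h \neq 0$ is diagonalizable with no
eigenvalues other than $0, \pm 1$. In AQFT they generate the modular groups
of wedge regions. Each of them defines an involution
\begin{equation} \label{eq:tau}
\tau_h := e^{\pi i \ad h} = \mathbf{1} - 2(\ad h)^2,
\end{equation}
and a pair $(h,k)$ of Euler elements is {\it orthogonal} if $\tau_h(k) = -k$.
Such pairs underlie the twisted locality relations studied in \cite{MNO26}.

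For simple $\g$, their conjugacy classes were determined by Morinelli, Neeb
and \'Olafsson in \cite[Thm.~2.9]{MNO25}. For fixed $h$, one has to find the
orbits of the stabilizer $G^h$ on the Euler elements in $[h,\g]$.
Their proof has two parts. The orbits of the identity component $G^h_e$,
and the root systems that govern them, are taken from Kaneyuki's
generalization of Sylvester's law of inertia \cite{Ka98} and from his tables.
It then remains to see that the other components of $G^h$ preserve these
orbits. This is checked for hermitian Lie algebras with the automorphism
groups of symmetric cones, and for four further families one at a time.

We replace both parts by two observations on the subalgebra
$\fs \cong \fsl_2(\R)^r$ defined by strongly orthogonal roots.
First, since $\ad h$ has only three eigenvalues, only four kinds of simple
$\fs$-modules can occur in $\g$, and the root systems can be read off from them.
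Second, every component of $G^h$ contains a product of full rotations in the
factors of~$\fs$. Such a product fixes $\fs$ pointwise, and $\fs$ meets each of
the orbits in question. The proof uses no Jordan algebras, no law of inertia
and no classification of Lie algebras or of Euler elements.

We obtain new proofs of the following results of \cite{MNO25}:
\begin{itemize}
\item The classification of orthogonal Euler pairs (Theorem~\ref{thm:main}).
This is our main goal. It comes with an intrinsic criterion for its three cases.
\item The description of symmetric Euler elements by
$\fsl_2(\R)$-subalgebras, in any Lie algebra (Theorem~\ref{thm:sl2}).
\item The determination of the fundamental group of an Euler orbit
(Theorem~\ref{thm:pi1}).
\item The generation of all central twists by orthogonal pairs
(Theorem~\ref{thm:z3}).
\end{itemize}

Several ingredients have a long history. Decomposing $\g$ under $\fs$ is the
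method of Harish-Chandra and Moore for hermitian Lie algebras, and it is
the Lie algebra form of the Peirce decomposition. The root systems in
Proposition~\ref{prop:roots} are known from the work of Takeuchi, Loos and
Kaneyuki \cite{Ta79, Lo85, Ka98}. Proposition~\ref{prop:stab} expresses the
fact that a symmetric R-space has a cubic unit lattice \cite{Lo85}.
Eschenburg, Heintze and Quast \cite{EHQ25} have recently derived root systems
and fundamental groups directly from such a lattice. The lattice also appears
in \cite[\S 7]{MNO23} and \cite[\S 4]{MNO25}, where it serves to compute
$\pi_0(G^h)$ and $\pi_1(\cO_h)$. What we add is its use for the orbit problem,
where it removes the case analysis, and a short derivation of everything
that this use requires.

Section~\ref{sec:2} contains the complete proof of the classification.
The remaining sections are applications: to $\fsl_2(\R)$-subalgebras in
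Section~\ref{sec:3}, to fundamental groups in Section~\ref{sec:4}, and to twisted
complements in Section~\ref{sec:5}.

\medskip
\nin {\bf Notation and conventions:}
\begin{itemize}
\item $G$ is a connected Lie group with Lie algebra $\g$,
$\Inn(\g) = \Ad(G)$, and $\kappa$ is the Killing form.
\item An element $x \in \g$ has orbit $\cO_x = \Ad(G)x$ and stabilizer $G^x$,
with identity component $G^x_e$. The eigenspaces of $\ad x$ are $\g_\lambda(x)$.
\item $\cE(\g)$ is the set of Euler elements, and $h \in \cE(\g)$ is
{\it symmetric} if $-h \in \cO_h$.
\item A simple Lie algebra with Cartan decomposition $\fk \oplus \fp$ is
{\it hermitian} if the center $\fz(\fk)$ is non-zero.
\item Theorem numbers in \cite{MNO25} refer to its first version.
\end{itemize}

\section{The classification of orthogonal Euler pairs} \label{sec:2}

In this section $\g$ is simple and $h \in \cE(\g)$. We assume that $h$ is
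symmetric only where we say so.

\subsection{The Classification Theorem}

Let $\theta$ be a Cartan involution with $\theta h = -h$ and eigenspaces
$\fk$, $\fp$. It commutes with $\tau_h$, whose eigenspaces are
$\fh := \g_0(h)$ and $\fq := \g_1(h) + \g_{-1}(h)$. We write
$\fh_\fk = \fh \cap \fk$, $\fq_\fp = \fq \cap \fp$, and so on, and put
\[ \g^* := \fh_\fk \oplus \fq_\fp, \qquad \mbox{where} \quad
\fq_\fp = \{ y - \theta y \colon y \in \g_1(h)\}. \]
Let $K$ and $H = K^h_e$ be the integral subgroups of $G$ for $\fk$ and $\fh_\fk$.

Let $\fa \subseteq \fp$ be maximal abelian with $h \in \fa$, and put
$\Sigma := \Sigma(\g,\fa)$ and $\Sigma_1 := \{\alpha \in \Sigma \colon \alpha(h) = 1\}$.
Roots of maximal length are called {\it long}. They form one Weyl group orbit,
so they have a common multiplicity~$m$. Fix any set
$\{\gamma_1, \ldots, \gamma_r\} \subseteq \Sigma_1$ of long, strongly orthogonal
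roots ($\gamma_i \pm \gamma_j \notin \Sigma$) that is maximal under inclusion.
Put $h_j := \frac12 \gamma_j^\vee$ and choose $e_j \in \g_{\gamma_j}$ with
$[e_j, \theta e_j] = -\frac12 h_j$. This condition only prescribes the
value of $\kappa(e_j, \theta e_j) < 0$. The elements
\[ k_j := e_j - \theta e_j \in \fq_\fp \quad \mbox{and} \quad
z_j := e_j + \theta e_j = [h,k_j] \in \fq_\fk \]
satisfy
\begin{equation} \label{eq:rel}
[h_j,k_j] = z_j, \qquad [h_j,z_j] = k_j, \qquad [k_j,z_j] = -h_j.
\end{equation}
So $\fs_j := \Spann\{h_j,k_j,z_j\} \cong \fsl_2(\R)$, and these subalgebras
commute by strong orthogonality. We put
\[ \fs := \fs_1 \oplus \cdots \oplus \fs_r, \qquad
\fc := \Spann\{k_1, \ldots, k_r\}, \qquad h_c := h - \sum_j h_j. \]
Note that $[h_c,\fs] = \{0\}$. Define $\eps_j \in \fc^*$ by
$\eps_j(k_i) = \frac12\delta_{ij}$ and consider
\[ A_{r-1} = \{\eps_i - \eps_j \colon i \neq j\} \subseteq
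D_r = \{\pm\eps_i \pm \eps_j \colon i \neq j\} \subseteq
C_r = D_r \cup \{\pm 2\eps_j\}. \]

\begin{thm} \label{thm:main} {\rm(Classification Theorem)}
Let $\g$ be simple and $h \in \cE(\g)$ be symmetric. After replacing some of
the $e_j$ by $-e_j$, the following hold:
\begin{itemize}
\item[\rm(a)] $\fc$ is maximal abelian in $\fq_\fp$, and $\Sigma(\g,\fc) = C_r$.
\item[\rm(b)] $\Sigma(\g^*,\fc)$ equals $A_{r-1}$ if $\g$ is hermitian,
$C_r$ if $m > 1$, and $D_r$ in all other cases.
\item[\rm(c)] $G^h_e$ and $G^h$ have the same orbits in $\cE(\g) \cap \fq$.
In terms of the Euler elements
\[ k^j := k_1 + \cdots + k_j - k_{j+1} - \cdots - k_r, \qquad j = 0, \ldots, r, \]
each orbit has exactly one representative in the following list:
\begin{itemize}
\item[\rm(A)] $k^0, \ldots, k^r$ for $\Sigma(\g^*,\fc) = A_{r-1}$,
\item[\rm(C)] $k^r$ for $\Sigma(\g^*,\fc) = C_r$,
\item[\rm(D)] $k^{r-1}, k^r$ for $\Sigma(\g^*,\fc) = D_r$.
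\end{itemize}
\end{itemize}
The corresponding pairs $(h,k^j)$ therefore represent the $\Inn(\g)$-classes of
orthogonal pairs with first entry in $\cO_h$.
\end{thm}

Part (b) gives the root systems listed in \cite[Table~2]{MNO25}. To see
this, one looks up $m$ (\cite[Ch.~X, Table~VI]{He78}), as in the table below.
The table plays no role in the proof.

\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Type & $\g$ & $m$ & $\Sigma(\g^*,\fc)$ \\ \hline\hline
complex & $\fsl_{2r}(\C)$, $\fsp_{2r}(\C)$, $\so_n(\C)$, $\fe_7(\C)$ & $2$ & $C_r$ \\
Cayley & the hermitian Lie algebras of tube type & $1$ & $A_{r-1}$ \\
split & $\fsl_{2r}(\R)$ $(r>1)$, $\so_{p,q}(\R)$ $(p,q>2)$, $\fe_7(\R)$ & $1$ & $D_r$ \\
non-split & $\fsl_{2r}(\bH)$, $\fu_{r,r}(\bH)$, $\so_{1,d+1}(\R)$ $(d>1)$ & $4,3,d$ & $C_r$ \\ \hline
\end{tabular}
\end{center}

\subsection{General facts}

Besides the representation theory of $\fsl_2(\R)$, we use the following
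standard results.
\begin{itemize}
\item[(F1)] The map $K \times \fp \to G$, $(u,y) \mapsto u \exp y$, is a
diffeomorphism, and every $\ad$-diagonalizable element is conjugate to one
in $\fp$ (\cite[VI.1, IX.7]{He78}).
\item[(F2)] $G = K \exp(\fq_\fp)\exp(\fh_\fp)$. This is Mostow's decomposition,
valid for any involution commuting with $\theta$ (\cite[Thm.~IV.3.5]{Lo69}).
\item[(F3)] $K = \exp(\fq_\fk)H$. Indeed, $K/H$ is a complete Riemannian
symmetric space whose geodesics through the base point are the curves
$\exp(tx)H$, $x \in \fq_\fk$.
\item[(F4)] Suppose that $\fc$ is maximal abelian in $\fq_\fp$. Then
$\fq_\fp = \Ad(H)\fc$. The group $\cW^*$ generated by the $\kappa$-orthogonal
reflections in the roots $\Sigma(\g^*,\fc)$ is induced by the normalizer
of $\fc$ in $H$. Elements of $\fc$ that are conjugate under $H$ are conjugate
under $\cW^*$. This is \cite[Lemma~V.6.3, Prop.~VII.2.2, Cor.~VII.2.13]{He78}
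for the reductive Lie algebra~$\g^*$.
\item[(F5)] For $v \in \fa$, the maximum of $\alpha(v)$ over $\alpha \in \Sigma$ is
attained at a long root, namely the highest root of a positive system for which
$v$ is dominant (\cite[VI.1.8]{Bo68}). In particular $r \geq 1$.
\item[(F6)] If $x \neq 0$ is $\ad$-diagonalizable, then $[x,\g]$ generates $\g$.
Indeed, the subalgebra it generates is normalized by $[x,\g] + \g_0(x) = \g$.
\end{itemize}

The next lemma is also known; for (b) see \cite[Cor.~III.9]{KN96}.

\begin{lem} \label{lem:polar}
{\rm(a)} Let $x,y \in \fp$ and $u \in K$. If $\Ad(u \exp y)x \in \fp$, then $[y,x] = 0$.
In particular, $G^h = K^h \exp(\fh_\fp)$ and $G^h_e = H \exp(\fh_\fp)$.

\nin {\rm(b)} Each $k \in \cE(\g) \cap \fq$ is conjugate under $G^h_e$ to an element
of $\fq_\fp$.
\end{lem}

\begin{proof}
(a) Applying $\theta$ to $e^{\ad y}x \in \fp$ gives $e^{2\ad y}x = x$, and $\ad y$ is
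diagonalizable over~$\R$.

\nin (b) By (F1) and (F2), there are $x \in \fq_\fp$ and $y \in \fh_\fp$ such that
$k' := e^{\ad y}k \in \fq$ satisfies $v := e^{\ad x}k' \in \fp$. Then
$e^{-2\ad x}v = -\tau_h(v) \in \fp$. So $[x,v] = 0$ by (a), and $k' = v \in \fq_\fp$.
\end{proof}

\subsection{The $\fs$-module $\g$ and its root systems}

Let $V_j$ be the two-dimensional simple $\fs_j$-module. In the $\fs$-module $\g$, we
write $M_0$, $M_j$, $M_{ij}$ $(i \neq j)$ and $M_{jj}$ for the isotypic components of
the trivial module, of $V_j$, of $V_i \otimes V_j$ and of $\fs_j$, respectively.
They are invariant under $\theta$ and $\ad h$, hence under $\tau_h$.

\begin{lem} \label{lem:module}
The Lie algebra $\g$ is the direct sum of these components, and:
\begin{itemize}
\item[\rm(a)] $M_0 \subseteq \fh$, and every other non-zero component meets $\fq_\fp$
non-trivially.
\item[\rm(b)] $M_{ij} \neq \{0\}$ for all $i \neq j$.
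\item[\rm(c)] $M_{jj} \cap \g_1(h) = \g_1(h_j) = \g_{\gamma_j}$.
\item[\rm(d)] $h_c = 0$ if and only if $M_1 = \cdots = M_r = \{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Decompose each eigenspace $\g_\lambda(h_c)$ into simple $\fs$-modules. On a summand
with highest weight $(n_1,\ldots,n_r)$, the operator $\ad h$ has the eigenvalues
$\lambda \pm \frac12 \sum_j n_j$. Hence $\sum_j n_j \leq 2$, which leaves only the listed modules.
We also see that $\lambda = 0$ on $M_{ij}$ and $M_{jj}$, and $\lambda = \pm\frac12$ on~$M_j$.

\nin (a) If $M_0 \not\subseteq \fh$, then some root in $\Sigma_1$ vanishes on all $h_j$.
Consider $v := h - \frac12\sum_j h_j$. For $\alpha \in \Sigma_1$ we have $\alpha(h_j) \geq 0$,
because $\alpha + \gamma_j$ is neither a root nor zero. For $\alpha \notin \Sigma_1$ we have
$\alpha(v) \leq \frac12$, because $\sum_j n_j \leq 2$. So the maximum of $\alpha(v)$ is $1$, and it is
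attained exactly at the roots in $\Sigma_1$ that vanish on all $h_j$. By (F5), one
such root $\beta$ is long. Neither $\beta + \gamma_j$ nor its image $\beta - \gamma_j$ under the
reflection in $\gamma_j$ is a root. This contradicts the maximality of
$\{\gamma_1,\ldots,\gamma_r\}$.

On any other non-zero component, $\ad h$ is non-zero. Being $\theta$-invariant,
the component contains some $0 \neq y \in \g_1(h)$, and hence $y - \theta y$.

\nin (b) If $M_{ij} = \{0\}$, then $h_j$ commutes with $[h_i,\g]$, hence with $\g$ by (F6).

\nin (c) On $M_{jj}$ we have $\ad h = \ad h_j$, and $\ad h_j$ has the eigenvalue $1$ on no
other component. As $\gamma_j$ is long, the Cauchy--Schwarz inequality shows that
$\alpha(\gamma_j^\vee) = 2$ only for $\alpha = \gamma_j$.

\nin (d) By (a), $\lambda = 0$ on $M_0$ as well. So $\ad h_c$ is non-zero precisely on the $M_j$.
\end{proof}

Since $k_j$ is conjugate to $h_j$ in $\fs_j$, the weights of $\fc$ on the non-zero
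components are
\begin{equation} \label{eq:weights}
M_0 \colon 0, \qquad M_j \colon \pm\eps_j, \qquad
M_{ij} \colon \pm\eps_i \pm \eps_j, \qquad M_{jj} \colon 0, \pm 2\eps_j.
\end{equation}

\begin{prop} \label{prop:roots}
The subspace $\fc$ is maximal abelian in $\fq_\fp$. For suitable signs of the $e_j$,
the root system $\Sigma^* := \Sigma(\g^*,\fc)$ has the following properties:
\begin{itemize}
\item[\rm(a)] $2\eps_j \in \Sigma^*$ if and only if $m > 1$.
\item[\rm(b)] $\cW^*$ contains all permutations of $k_1, \ldots, k_r$, and
$A_{r-1} \subseteq \Sigma^*$.
\item[\rm(c)] $\Sigma^* = A_{r-1}$ if and only if $\g$ is hermitian. In this case
$\sum_j z_j \in \fz(\fk)$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:weights} and Lemma~\ref{lem:module}(a),(c), the centralizer of $\fc$ in $\fq_\fp$
is spanned by elements $y - \theta y$ with $y \in \g_{\gamma_j}$ for some~$j$. So it suffices to show
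that
\begin{equation} \label{eq:noncomm}
[k_j, y - \theta y] \neq 0 \quad \mbox{for} \quad
0 \neq y \in \g_{\gamma_j} \ \mbox{ with } \ \kappa(\theta e_j, y) = 0.
\end{equation}
The element $w := [\theta e_j, y]$ is non-zero, because $y$ is a highest weight vector of a
non-trivial $\fs_j$-module. It centralizes $\fa$, and
$\kappa(w,x) = -\gamma_j(x)\kappa(\theta e_j,y) = 0$ for $x \in \fa$. Hence $w \in \fk$, and
$[k_j, y - \theta y] = -w - \theta w = -2w$.

\nin (a) If $m > 1$, then \eqref{eq:noncomm} shows that $\fc$ acts non-trivially on
$M_{jj} \cap \g^*$. If $m = 1$, then $M_{jj} = \fs_j$ and $\fs_j \cap \g^* = \R k_j$.

\nin (b) For $j > 1$ we have $M_{1j} \cap \g^* \neq \{0\}$ by Lemma~\ref{lem:module}(a),(b).
As $\Sigma^* = -\Sigma^*$, it contains $\eps_1 - \eps_j$ or $\eps_1 + \eps_j$. Replacing $e_j$ by $-e_j$
changes the sign of $\eps_j$, so we can arrange that $\eps_1 - \eps_j \in \Sigma^*$ for all $j > 1$.
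The $k_j$ are $\kappa$-orthogonal and of equal length. The corresponding reflections are
therefore the transpositions $(1\,j)$, and (b) follows because $\cW^*$ preserves $\Sigma^*$.

\nin (c) The center $\fz(\fk)$ is $\tau_h$-invariant. An element of $\fz(\fk) \cap \fh$ commutes with
$\fq_\fk + [h,\fq_\fk] = \fq$, hence vanishes by (F6). So $\fz(\fk) \subseteq \fq_\fk$. The bijection
$\ad h \colon \fq_\fp \to \fq_\fk$ commutes with $\ad \fh_\fk$ and satisfies
$[[h,x],[h,y]] = -[x,y]$. It follows that
\[ \fz(\fk) = [h, \fz(\g^*) \cap \fq_\fp] \quad \mbox{with} \quad
\fz(\g^*) \cap \fq_\fp = \{x \in \fc \colon \Sigma^*(x) \subseteq \{0\}\}. \]
The latter space is $\R\sum_j k_j$ if $\Sigma^* = A_{r-1}$. Otherwise it is zero, because no
other root in \eqref{eq:weights} vanishes on $\sum_j k_j$.
\end{proof}

From now on the signs are chosen as in Proposition~\ref{prop:roots}.

\subsection{The stabilizer of $h$ and the proof of the theorem}

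By \eqref{eq:rel}, $e^{t \ad z_j}$ rotates the plane spanned by $h_j$ and $k_j$ through the
angle~$t$. Hence
\begin{equation} \label{eq:rot}
\Ad\Big(\exp \sum_j t_j z_j\Big)h = h_c + \sum_j \big(\cos(t_j)\, h_j - \sin(t_j)\, k_j\big),
\end{equation}
and the group
\[ F := \exp\big(2\pi(\Z z_1 + \cdots + \Z z_r)\big) \subseteq K^h \]
fixes $\fs$ pointwise.

\begin{prop} \label{prop:stab}
{\rm(a)} $K^h = HF$ and $G^h = G^h_e F$.

\nin {\rm(b)} $h$ is symmetric if and only if $h_c = 0$.
\end{prop}

\begin{proof}
Let $\ft := [h,\fc] = \Spann\{z_1,\ldots,z_r\}$. As $H$ fixes $h$, (F4) gives
$\fq_\fk = [h,\fq_\fp] = \Ad(H)\ft$. With (F3) we obtain
\[ K = H \exp(\ft) H. \]
If $u = a \exp(\sum_j t_j z_j)\, b$ with $a,b \in H$ maps $h$ to $\pm h$, then so does its
middle factor.

For the sign $+$, \eqref{eq:rot} gives $t_j \in 2\pi\Z$. Since $H$ is normal in $K^h$, we get
$K^h = HF$, and Lemma~\ref{lem:polar}(a) completes the proof of (a).

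If $h$ is symmetric, then the sign $-$ occurs for some $u \in K$ by
Lemma~\ref{lem:polar}(a). Now \eqref{eq:rot} gives $2h_c \in \fs$, and since $h_c$ centralizes $\fs$,
it vanishes. Conversely, if $h_c = 0$, take all $t_j = \pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1 (root systems).} By Proposition~\ref{prop:stab}(b) and
Lemma~\ref{lem:module}, all $M_j$ vanish and no $M_{ij}$ does. So $\Sigma(\g,\fc) = C_r$
by \eqref{eq:weights}. By Proposition~\ref{prop:roots}, $\fc$ is maximal abelian in $\fq_\fp$, and
$\Sigma^* \subseteq C_r$ contains $A_{r-1}$ and is invariant under permutations.
If $m > 1$, then all $2\eps_j$ lie in $\Sigma^*$, so $\cW^*$ contains all sign changes and
$\Sigma^* = C_r$. If $m = 1$, then $\Sigma^*$ contains no $2\eps_j$, and either none or all of the
$\pm(\eps_i + \eps_j)$, $i \neq j$. So it is $A_{r-1}$ or $D_r$, and the first case is the hermitian one.

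\nin {\bf Step 2 (reduction to $\cW^*$).} By Lemma~\ref{lem:polar}(b) and (F4), every
$G^h_e$-orbit in $\cE(\g) \cap \fq$ meets $\fc$. Suppose that $x, x' \in \fc$ and $x' = \Ad(g)x$ with
$g \in G^h$. Write $g = af\exp y$ with $a \in H$, $f \in F$ and $y \in \fh_\fp$. Then $\exp y$ fixes
$x$ by Lemma~\ref{lem:polar}(a), and so does $f$. Hence $x' = \Ad(a)x$, and $x' \in \cW^* x$ by (F4).
Conversely, $\cW^* x \subseteq \Ad(H)x$. Thus $G^h$ and $G^h_e$ have the same orbits in
$\cE(\g) \cap \fq$, and these correspond bijectively to the $\cW^*$-orbits in $\cE(\g) \cap \fc$.

\nin {\bf Step 3 (signs).} The roots take the values $\pm t_j$ and $\frac12(\pm t_i \pm t_j)$ on
$\sum_j t_j k_j$. So this is an Euler element if and only if all $t_j \in \{\pm 1\}$. On such
sign vectors, $\cW^*$ acts by all permutations, combined with no sign changes in case~(A),
arbitrary ones in case~(C), and even numbers of them in case~(D). In case~(A) the orbits
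are therefore distinguished by the number of minus signs, and in case~(D) by its parity.
In case~(C) there is only one orbit.
\end{proof}

\begin{rem}
(a) The theorem covers all orthogonal pairs in $\g$. Indeed, Step~2 does not use the symmetry
of $h$, and an Euler element in $\fc$ always has all $t_j \in \{\pm 1\}$. If $h$ is not symmetric,
then some $\eps_j$ is a root by Lemma~\ref{lem:module}(d), and it takes the value $\pm\frac12$ on
such an element. So $h$ has no orthogonal partner.

\nin (b) For symmetric $h$, the relation $h = \frac12\sum_j \gamma_j^\vee$ gives
$r = 4\kappa(h,h)/\kappa(\gamma_1^\vee,\gamma_1^\vee)$.
\end{rem}

\section{Symmetric Euler elements and $\fsl_2(\R)$-subalgebras} \label{sec:3}

Now let $\g$ be any finite-dimensional real Lie algebra, with radical $\fr$, and let
$h \in \cE(\g)$. Since $\ad h$ is diagonalizable, it preserves some Levi complement $\fl$
(\cite[Prop.~I.2]{KN96}). We write $h = h_\fr + h_\fl$ accordingly. Then
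$[h_\fr,\fl] \subseteq \fr \cap \fl = \{0\}$. Recall that the ideal $\fn := [\g,\fr]$ acts by nilpotent
operators in every finite-dimensional representation. The following lemma is essentially
\cite[Prop.~3.2]{MN21}.

\begin{lem} \label{lem:levi}
If $h$ is symmetric, then $h \in \fl$, and $h$ is symmetric in $\fl$.
\end{lem}

\begin{proof}
Let $\varphi \in \Inn(\g)$ satisfy $\varphi(h) = -h$. As $\varphi$ acts trivially on $\g/[\g,\g]$, we have
$h \in [\g,\g] = \fn \oplus \fl$, so $h_\fr \in \fn$. The element $h_\fl$ is $\ad$-diagonalizable in the
semisimple Lie algebra $\fl$. Therefore $h = h_\fl + h_\fr$ is the Jordan decomposition of $h$ in
every finite-dimensional representation of~$\g$. In the adjoint representation this gives
$\ad h_\fr = 0$, so that $\varphi(h_\fr) = h_\fr$. In a faithful representation (Ado's Theorem), $\varphi$ is
a conjugation, so that $\varphi(h_\fr) = -h_\fr$. Hence $h_\fr = 0$. For the last assertion, pass to $\g/\fr$.
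\end{proof}

\begin{thm} \label{thm:sl2} {\rm(cf.~\cite[Thm.~2.6]{MNO25})}
The following conditions on $h \in \cE(\g)$ are equivalent:
\begin{itemize}
\item[\rm(a)] $h$ is symmetric.
\item[\rm(b)] For some $k \in \cE(\g)$, both $(h,k)$ and $(k,h)$ are orthogonal.
\item[\rm(c)] For some $k \in \cE(\g)$, the elements $h$ and $k$ generate a copy of $\fsl_2(\R)$.
\end{itemize}
Every $k$ as in {\rm(b)} satisfies {\rm(c)}.\footnote{For a fixed $k$ the converse fails: two
Euler elements in general position generate $\fsl_2(\R)$ without being orthogonal.}
\end{thm}

\begin{proof}
(b) $\Rightarrow$ (c): Put $z := [h,k]$. By \eqref{eq:tau}, the two orthogonality relations say that
$[h,z] = k$ and $[k,z] = -h$. These are the relations \eqref{eq:rel}. So $h,k,z$ span a non-zero
homomorphic image of the simple Lie algebra $\fsl_2(\R)$.

\nin (c) $\Rightarrow$ (a): The element $h$ is an Euler element of this subalgebra, and all Euler
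elements of $\fsl_2(\R)$ are conjugate.

\nin (a) $\Rightarrow$ (b): By Lemma~\ref{lem:levi}, $h$ is a sum of symmetric Euler elements of some
simple ideals of $\fl$. Apply Section~\ref{sec:2} to each of these ideals. By
Proposition~\ref{prop:stab}(b), $h$ is the sum of all the resulting $h_j$. Let $k$ be the sum of all the
resulting $k_j$. Then $h,k,[h,k]$ satisfy \eqref{eq:rel}. So $k$ is conjugate to $h$, hence an Euler
element of $\g$, and both pairs are orthogonal by \eqref{eq:tau}.
\end{proof}

\section{The fundamental group of an Euler orbit} \label{sec:4}

In this section $G$ is simply connected, so that $\pi_1(\cO_h) \cong G^h/G^h_e$. The Euler
element $h$ need not be symmetric.

\subsection{Simple Lie algebras}

We use the notation of Section~\ref{sec:2}. The multiplicity $m$ exceeds $1$ exactly for the complex
and non-split types of \cite{MNO25}, so the following is \cite[Thm.~4.1]{MNO25}. It is proved there
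type by type, and a second time from Wiggerman's presentation of the fundamental groups of flag
manifolds \cite{Wi98}.

\begin{thm} \label{thm:pi1}
Let $\g$ be simple and $h \in \cE(\g)$. Then $\pi_1(\cO_h)$ is trivial if $m > 1$, infinite cyclic if
$\g$ is hermitian, and of order $2$ in all other cases.
\end{thm}

\begin{proof}
{\bf Step 1 (a generator).} By Proposition~\ref{prop:stab}(a), $G^h/G^h_e$ is generated by the
classes $c_j$ of $\exp(2\pi z_j)$. If an element of $H$ maps $k_1$ to $\pm k_j$, then it maps $z_1$ to
$\pm z_j$, and so $c_1 = c_j^{\pm 1}$. By Proposition~\ref{prop:roots}(b), $c_1$ therefore generates the
group. If $\g$ is not hermitian, then $\Sigma^*$ contains a root $\eps_j$, $2\eps_j$ or $\eps_i + \eps_j$. Some
element of $\cW^*$ then maps $k_1$ to $-k_1$, and $c_1^2 = 1$.

\nin {\bf Step 2 ($m > 1$).} For each $e \in \g_{\gamma_1}$ normalized like $e_1$, the orbit $\cO_h$ contains
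the loop
\[ e^{t \ad(e + \theta e)}h = h - h_1 + \cos(t)\, h_1 - \sin(t)\,(e - \theta e), \qquad 0 \leq t \leq 2\pi. \]
These loops fill an $m$-sphere, and the one for $e = e_1$ represents $c_1$. So $c_1 = 1$.

\nin {\bf Step 3 ($\g$ hermitian).} As $z := \sum_j z_j$ is central in $\fk$, the functional $\kappa(z,\cdot)$
integrates to a homomorphism from the simply connected group $K$ to $\R$. It vanishes on
$H = K \cap G^h_e$, but not on $\exp(2\pi z_1)$. So $c_1$ has infinite order.

\nin {\bf Step 4 ($m = 1$).} It remains to show that $c_1 \neq 1$. As $m$ is odd, $\g$ has no complex
structure, so $\g_\C$ is simple. Choose a Cartan subalgebra of $\g_\C$ containing $\fa$. The line
$(\g_{\gamma_1})_\C$ is the root space of a root $\beta$ with $\beta^\vee = \gamma_1^\vee$. By
Lemma~\ref{lem:module}(c), no root $\alpha \neq \pm\beta$ has $|\alpha(\beta^\vee)| \geq 2$, so $\beta$ is long. Hence
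$\lambda := \kappa(h,\cdot)/\kappa(h,\beta^\vee)$ satisfies
\[ \lambda(\alpha^\vee) = \alpha(h)\, |\beta|^2/|\alpha|^2 \in \Z \quad \mbox{for every root } \alpha. \]
Thus $\lambda$ is the highest weight of a finite-dimensional module, for any positive system making
$h$ dominant. Let $v$ be a highest weight vector. As $\lambda(\alpha^\vee) = 0$ whenever $\alpha(h) = 0$, we have
$x.v = \lambda(x)v$ for $x \in \fh$. Since $\lambda$ is real on $\fh$, the group $G^h_e$ multiplies $v$ by positive
numbers. On the other hand, $\exp(2\pi z_1) = \exp(\pi i \beta^\vee)$ holds in $\SL_2(\C)$, so this element maps
$v$ to $e^{\pi i \lambda(\beta^\vee)}v = -v$.
\end{proof}

\subsection{General Lie algebras}

For completeness we include the reduction to simple Lie algebras. The argument is that of
\cite[Thm.~4.3]{MNO25}, in condensed form. With the notation of Section~\ref{sec:3}, we have
$G = R \rtimes L$.

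\begin{prop} \label{prop:levi}
We have $G^h = R^h L^{h_\fl}$, and $R^h$ is connected. The projection $\cO_h \to \Ad(L)h_\fl$ is a
homotopy equivalence.
\end{prop}

\begin{proof}
As $L$ fixes $h_\fr$, we have $L^{h_\fl} = L^h$. This gives the first formula and shows that the
projection is a fiber bundle with fiber $R/R^h$. From $\fr = \fn + \fr_0(h)$ we get $R = NR_0$ for the
corresponding integral subgroups. The group $N$ is simply connected and nilpotent, and
$N^h = \exp(\fn_0(h))$ because $\ad \fn$ consists of nilpotent operators. So $R^h = N^h R_0$ is connected,
and $R/R^h \cong N/N^h$ is diffeomorphic to a vector space.
\end{proof}

Since $\Ad(L)h_\fl$ is a product of Euler orbits in simple ideals of $\fl$, this determines
$\pi_1(\cO_h)$ for every Lie algebra.

\section{Twisted complements} \label{sec:5}

Let $G$ be any connected Lie group to which $\tau_h$ integrates, and let $G^{\{\pm h\}}$ be the stabilizer
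of the set $\{\pm h\}$. For $g \in G^{\{\pm h\}}$, the operator $\Ad(g)$ commutes with $\tau_h$. Hence
$\delta_h(g) := g\tau_h(g)^{-1}$ is central, and $\delta_h$ is a homomorphism on $G^{\{\pm h\}}$, trivial on $G^h_e$.
The twisted complements of an abstract wedge are described by the groups
\[ Z_2 := \delta_h(G^h) \subseteq Z_3 := \delta_h(G^{\{\pm h\}}) \]
(\cite[\S 3]{MNO25}). For an orthogonal pair $(h,k)$, put $\zeta_{h,k} := \exp(2\pi[h,k])$.

\begin{thm} \label{thm:z3} {\rm(cf.~\cite[Thm.~5.4, Cor.~5.5]{MNO25})}
Let $h \in \cE(\g)$ be symmetric. Then $Z_3$ is generated by finitely many elements $\zeta_{h,k}$, with
$(h,k)$ and $(k,h)$ orthogonal, and $Z_2$ by their quotients $\zeta_{h,k}\zeta_{h,k'}^{-1}$.
If $\g$ is simple, then $Z_3$ is generated by the $\zeta_{h,k^j}$ for the representatives $k^j$ in
{\rm Theorem~\ref{thm:main}}, and $Z_2$ by $\zeta_{h,k^r}\zeta_{h,k^{r-1}}^{-1}$.
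\end{thm}

\begin{proof}
The universal covering group maps its subgroups $Z_2$ and $Z_3$ onto those of $G$, so we may assume that
$G$ is simply connected. As in the proof of Theorem~\ref{thm:sl2}, collect the elements $h_j,k_j,z_j$
from the simple ideals of $\fl$, so that $h = \sum_j h_j$. For each choice of signs, $k = \sum_j \pm k_j$ is an
Euler element with $(h,k)$ and $(k,h)$ orthogonal. The element $\rho_k := \exp(\pi[h,k])$ maps $h$ to $-h$
by \eqref{eq:rot}, and $\delta_h(\rho_k) = \rho_k^2 = \zeta_{h,k}$.

Changing one sign shows that each $\exp(2\pi z_j)$ is a quotient $\rho_k\rho_{k'}^{-1}$. By
Propositions~\ref{prop:stab}(a) and~\ref{prop:levi}, these quotients and $G^h_e$ generate $G^h$. So the $\rho_k$ and
$G^h_e$ generate $G^{\{\pm h\}}$. Applying $\delta_h$ proves the first assertion.

Now let $\g$ be simple. Being central, $\zeta_{h,k}$ depends only on the conjugacy class of $(h,k)$.
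Likewise, the generators $\exp(4\pi z_j)$ of $Z_2$ are central, and they are conjugate by
Proposition~\ref{prop:roots}(b). So they all equal $\exp(4\pi z_r) = \zeta_{h,k^r}\zeta_{h,k^{r-1}}^{-1}$.
\end{proof}

\end{document}
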